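\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Short proofs of upper bounds on the number of edges\\ in $k$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph of chromatic number $k$ is $k$-critical if all its proper subgraphs can be colored with $k-1$ colors.
Luo, Ma and Yang proved that, for $k\ge4$ and large $n$, a $k$-critical graph on $n$ vertices has at least $n^2/(36(k-1)^2)$ fewer edges than the $(k-2)$-partite Tur\'an graph.
Their proof uses a stability theorem and a bound on the number of $(k-1)$-cliques.
We give a short, self-contained proof that needs neither: it consists of one recoloring, one greedy choice and one double count.
It also gives a better constant and an explicit error term.
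We then shorten the proof of their bound $0.164n^2$ for $4$-critical graphs, and obtain $0.163n^2$.
\end{abstract}

\section{Introduction}
Throughout, graphs are finite and have no loops or multiple edges.
Call a graph $G$ \emph{$k$-critical} when $\chi(G)=k$ and $\chi(G')<k$ for each proper subgraph $G'$ of $G$.
For $k\le3$ these graphs are just $K_1$, $K_2$ and the odd cycles, so we assume that $k\ge4$.

Let $f_k(n)$ be the largest number of edges that a $k$-critical graph on $n$ vertices can have.
Estimating $f_k(n)$ is a classical problem; see \cite{JT}.
Dirac \cite{D} observed that the join of two odd cycles of equal length is $6$-critical and has $n^2/4+n$ edges.
Toft \cite{T} showed that $f_k(n)$ grows quadratically for every $k\ge4$, and his $4$-critical examples have $n^2/16+n$ edges.

Upper bounds are usually compared with the \emph{Tur\'an graph} $T_r(n)$, the complete $r$-partite graph on $n$ vertices whose parts are as equal as possible.
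Stiebitz \cite{S} proved that $f_k(n)<e(T_{k-2}(n))$ for large $n$.
Luo, Ma and Yang \cite{LMY} were the first to gain a quadratic term. Their main theorem states that
\begin{equation}\label{eq:LMY}
f_k(n)\le e(T_{k-2}(n))-\frac{n^2}{36(k-1)^2}\quad\mbox{for $k\ge4$ and sufficiently large $n$.}
\end{equation}
By a separate argument they also showed that $f_4(n)<0.164n^2$ for large $n$.
We are not aware of any other proof of these bounds.

The proof of \eqref{eq:LMY} in \cite{LMY} first removes all copies of $K_{k-1}$, using the theorem of Abbott and Zhou \cite{AZ} that there are at most $n$ of them.
It then applies F\"uredi's stability theorem \cite{F}, discards the atypical vertices of each part, and finds among the remaining vertices a configuration that a coloring lemma forbids.
We show that this coloring lemma, slightly extended, can be used directly in a count of non-edges, so that all the other steps can be dropped.
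The outcome is also stronger.

\begin{thm}\label{thm:general}
Let $k\ge4$, and let $G$ be a $k$-critical graph on $n$ vertices. Then
$$e(G)\le e(T_{k-2}(n))-\frac{n^2}{11(k-2)^2}+kn.$$
If $k\ge5$, then moreover $e(G)\le\left(\frac12-\frac1{2k-5}\right)n^2+\frac{kn}2$.
\end{thm}

Since $\frac1{11}-\frac1{36}>\frac1{16}$, Theorem~\ref{thm:general} gives \eqref{eq:LMY} for every $k\ge4$ and every $n\ge16k^3$.
For $k\ge5$, its second bound improves the constant in \eqref{eq:LMY} by a factor of more than nine.
Our second theorem contains the other bound of \cite{LMY}.

\begin{thm}\label{thm:four}
If $n$ is large enough, then $f_4(n)<0.163n^2$.
\end{thm}

The coloring lemma is due in essence to Luo, Ma and Yang, and we prove it in full.
The greedy choice in the proof of Theorem~\ref{thm:general} goes back to Erd\H{o}s's proof of Tur\'an's theorem \cite{E}, which also underlies \cite{F}; we use the variant from the work of Faudree \cite{Fa} and of Bollob\'as and Nikiforov \cite{BN} on degree sums in cliques.
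The new step is the double count in Lemma~\ref{lem:count}.
For Theorem~\ref{thm:four} we keep the plan of \cite{LMY}, which is to study a $4$-cycle of large degree sum, and we simplify each of its steps.

For a graph $G$ with vertex set $V$ and $|V|=n$, we write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$.
We put $\bar d(v):=|V\setminus N(v)|=n-d(v)$, so that $v$ counts as its own non-neighbor and
$$\sum_{v\in V}\bar d(v)=n^2-2e(G).$$
For a clique $K$, we write $N(K)$ for the set of vertices adjacent to all vertices of $K$.

Section~2 contains the coloring lemma. Theorems~\ref{thm:general} and~\ref{thm:four} are proved in Sections~3 and~4, respectively.

\section{Key lemma}
Parts (a) and (b) of the following lemma, and the coloring used to prove them, come from \cite[Lemma~2.1]{LMY}.
Part (c) is a further consequence of the same coloring. It takes the place of the theorem of Abbott and Zhou.

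\begin{lem}\label{lem:key}
Let $k\ge4$, let $K$ be a clique of $k-3$ vertices in a $k$-critical graph $G$, and let $z$ be a vertex outside $K$.
Put $A:=N(K)$ and $W:=A\cap N(z)$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item Every $y\in W$ has a neighbor $y'\notin K$ with $N(y')\cap W=\{y\}$. In particular, the vertices $y'$ are distinct.
\item If $|W|\ge3$, then $W$ is independent.
\item Every vertex of $A\setminus\{z\}$ has at most one neighbor in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in W$, and color $G-yz$ properly with $k-1$ colors.
As $\chi(G)=k$, the edge $yz$ is monochromatic, say red, and it is the only monochromatic edge of $G$.
The clique $K$ uses $k-3$ colors, none of which appears on $A$.
So only two colors are available on $A$, namely red and one other, say blue.
The vertices of $W\setminus\{y\}$ are adjacent to $z$, so they are all blue.
Thus $W\setminus\{y\}$ is independent, and since $y$ was arbitrary, (b) follows.

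It also follows that a blue neighbor of $y$ has no other neighbor in $W$.
Such a neighbor $y'$ exists, since otherwise recoloring $y$ blue would give a proper $(k-1)$-coloring of $G$. This proves (a).
Finally, every neighbor of $y$ in $A\setminus\{z\}$ is blue, which proves (c).
\end{proof}

\section{The general case}
In the greedy proof of Tur\'an's theorem, a part of size $s$ contributes at least $s^2$ to $\sum_v\bar d(v)$.
The next lemma shows that in a critical graph, a piece of the last part contributes twice as much.

\begin{lem}\label{lem:count}
Let $k\ge4$, let $K$ be a clique of $k-3$ vertices in a $k$-critical graph $G$ on $n$ vertices, and let $A:=N(K)$.
Then $|A|=w+t$ for some integers $w,t\ge0$ such that
$$\sum_{y\in A}\bar d(y)\ge2w^2+t(n-w)-kn.$$
\end{lem}

\begin{proof}
Choose $z\notin K$ with as many neighbors in $A$ as possible, and put $W:=A\cap N(z)$, $w:=|W|$ and $t:=|A|-w$.
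The sum in the lemma counts the non-adjacent pairs in $A\times V$, so it equals $\sum_{v\in V}|A\setminus N(v)|$.
By the choice of $z$, every $v\notin K$ contributes at least $t$ to the latter sum.
If $w\le2$, this is already enough, because $2w^2\le8\le3n$.

Let $w\ge3$. By Lemma~\ref{lem:key}(a) and (b), the set $W':=\{y':y\in W\}$ has size $w$, and the sets $K$, $W$, $W'$ are pairwise disjoint.
Each vertex of $W'$ has only one neighbor in $W$, so it contributes at least $w-1$.
By Lemma~\ref{lem:key}(c), at most $|A|+w\le2n$ pairs in $A\times W$ are adjacent, so the vertices of $W$ together contribute at least $w(w+t)-2n$.
Adding the contributions of $W$, of $W'$ and of the other vertices outside $K$, we get
$$\sum_{y\in A}\bar d(y)\ge w(w+t)-2n+w(w-1)+\bigl(n-2w-(k-3)\bigr)t\ge2w^2+t(n-w)-kn.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:general}]
Put $A_0:=V$. For $i=1,2,\dots$, choose $x_i\in A_{i-1}$ with the largest degree in $G$, and put
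$$A_i:=A_{i-1}\cap N(x_i),\qquad V_i:=A_{i-1}\setminus N(x_i).$$
Stop as soon as $i=k-3$ or $A_i=\emptyset$. Let $A$ be the last set $A_i$, and let $b:=n-|A|$.
The sets $V_i$, of which there are at most $k-3$, partition $V\setminus A$.
Every $v\in V_i$ satisfies $\bar d(v)\ge\bar d(x_i)\ge|V_i|$, and hence
$$\sum_{v\notin A}\bar d(v)\ge\sum_i|V_i|^2\ge\frac{b^2}{k-3}.$$
If $A\ne\emptyset$, then $A$ is the common neighborhood of the clique $\{x_1,\dots,x_{k-3}\}$, and we take $w,t$ from Lemma~\ref{lem:count}.
Otherwise we take $w=t=0$. In both cases $n-w=b+t$, and
\begin{equation}\label{eq:main}
n^2-2e(G)+kn\ge\frac{b^2}{k-3}+t(b+t)+2w^2.
\end{equation}

Put $\rho:=k-3$ if $k\ge5$, and $\rho:=4/3$ if $k=4$.
The first two terms on the right of \eqref{eq:main} add up to at least $(b+t)^2/\rho$.
For $k\ge5$ this holds because $2/(k-3)\le1$, and for $k=4$ because $b^2+bt+t^2=\frac34(b+t)^2+\frac14(b-t)^2$.
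By the Cauchy--Schwarz inequality,
$$n^2-2e(G)+kn\ge\frac{(n-w)^2}{\rho}+\frac{w^2}{1/2}\ge\frac{n^2}{\rho+1/2},
\qquad\mbox{so}\qquad e(G)\le\left(\frac12-\frac1{2\rho+1}\right)n^2+\frac{kn}2.$$
For $k\ge5$ this is the second bound of the theorem.
To obtain the first, recall that $e(T_{k-2}(n))\ge\left(\frac12-\frac1{2k-4}\right)n^2-\frac k8$.
The difference $\frac1{2\rho+1}-\frac1{2k-4}$ equals $\frac1{44}$ for $k=4$ and $\frac1{(2k-5)(2k-4)}$ for $k\ge5$, so it is always at least $\frac1{11(k-2)^2}$.
\end{proof}

\section{The 4-critical case}
Here we use three classical facts about graphs on $n$ vertices.
A $4$-critical graph has at most $n$ triangles (Stiebitz \cite{S}).
A triangle-free graph has at most $n^2/4$ edges (Mantel \cite{M}).
A graph with no $4$-cycle has at most $n^{3/2}$ edges (Reiman \cite{R}).

Let $G$ be a $4$-critical graph on $n$ vertices, and let $H$ be the spanning subgraph formed by the edges that lie in no triangle of $G$.
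Then $H$ is triangle-free and $e(H)\ge e(G)-3n$.
\emph{In this section, neighborhoods and degrees are taken in $H$ unless we say otherwise.}

The sets in the following proof are those of \cite[Section~4.2]{LMY}.
Working in $H$ removes the need to track the triangles at each vertex, and one application of Mantel's theorem replaces the count of several families of non-edges made there.

\begin{lem}\label{lem:cycle}
If $H$ has a $4$-cycle $v_1v_2v_3v_4$ with $\sum_{i=1}^4d(v_i)=n+m+2$, where $m\ge0$, then $e(H)\le n^2/4-m^2+4m$.
\end{lem}

\begin{proof}
Put
$$X:=N(v_1)\cap N(v_3),\quad P:=N(v_1)\cup N(v_3),\quad Y:=N(v_2)\cap N(v_4),\quad Q:=N(v_2)\cup N(v_4).$$
Then $P\cap Q=\emptyset$, as $H$ is triangle-free, and
\begin{equation}\label{eq:sum}
|P|+|X|+|Q|+|Y|=n+m+2.
\end{equation}
Apply Lemma~\ref{lem:key}(a) to $G$ with $K=\{v_1\}$ and $z=v_3$. Since $X\subseteq W$, we may put $X':=\{x':x\in X\}$.
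Then $|X'|=|X|$, and each vertex of $X$ has at most one neighbor in $X'$.
In particular $|X'\cap Q|\le2$, because $v_2,v_4\in X$.
Also $X'\cap P=\emptyset$, because for $x\in X$ the edges $xv_1$ and $xv_3$ lie in no triangle of $G$.
Hence $|P|+|Q|+|X|\le n+2$, and \eqref{eq:sum} gives $|Y|\ge m$. By symmetry, $|X|\ge m$.

Choose $X_0\subseteq X$ and $Y_0\subseteq Y$, both of size $m$.
A vertex of $X_0$ has no neighbor in $P$ and at most one in $X'$, while $|P\cup X'\cup Y_0|\ge|P|+|X|+m-2$.
So it has at most $n-|P|-|X|-m+3$ neighbors outside $Y_0$.
By symmetry, a vertex of $Y_0$ has at most $n-|Q|-|Y|-m+3$ neighbors outside $X_0$.
By \eqref{eq:sum}, these two bounds add up to $n-3m+4$.
There are at most $m^2$ edges between $X_0$ and $Y_0$, and Mantel's theorem applies to $H-(X_0\cup Y_0)$. Therefore
$$e(H)\le m(n-3m+4)+m^2+\frac{(n-2m)^2}4=\frac{n^2}4-m^2+4m.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:four}]
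Suppose that $n$ is large and $e(G)\ge0.163n^2$, so that $e(H)\ge0.163n^2-3n$. Then
$$\sum_{uv\in E(H)}\bigl(d(u)+d(v)\bigr)=\sum_{v\in V}d(v)^2\ge\frac{4e(H)^2}n\ge0.651n\cdot e(H).$$
Each term of the first sum is at most $n$, since $H$ is triangle-free.
So at least $0.001e(H)>n^{3/2}$ edges $uv$ of $H$ satisfy $d(u)+d(v)\ge0.65n$.
Four of these edges form a $4$-cycle, and its degree sum is at least $1.3n$.
Lemma~\ref{lem:cycle} now applies with some $m\ge0.3n-2$ and gives $e(H)\le0.16n^2+O(n)$, a contradiction.
\end{proof}

We chose round constants for readability.
The same proof works with $0.163$ replaced by any $c>\frac18$ satisfying $c>\frac14-(8c-1)^2$, that is, by any $c>(15+\sqrt{33})/128=0.16206\ldots$
This is still far from Toft's lower bound of $\frac1{16}$, and we do not know how to close the gap.

\end{document}
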